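\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ball}{\mathscr{B}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of magnetic Hardy inequalities]
{An elementary proof of the magnetic Hardy inequalities with singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hardy inequalities of Kova\v{r}\'{\i}k and Rossaro
for regular and singular magnetic fields in the plane. It consists of one
integration around a rectangle and one integration by parts along rays. The proof
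applies to every non-zero locally integrable field and gives an explicit constant.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{\bf The background}
For $n\geq 3$, Hardy's inequality bounds $\int_{\R^n}|x|^{-2}|u|^2\,dx$ by a
multiple of the Dirichlet integral of $u$. In the plane no positive weight admits
such a bound. Laptev and Weidl \cite{lw} showed that a magnetic field
$B=\nabla\times A$ can restore it, in the form
\begin{equation}\label{generic}
Q_A[u]:=\int_{\R^2}|(i\nabla+A)u|^2\,dx\ \geq\ c\int_{\R^2}\rho\,|u|^2\,dx .
\end{equation}
By a theorem of Weidl, see \cite{w} and \cite[Thm.~2.2]{kr}, one may take for
$\rho$ the indicator function of any compact set, provided that $B\neq0$ and
$A\in L^q_\loc$ for some $q>2$. The everywhere positive weight
$(1+r^2\log^2r)^{-1}$, where $r=|x|$, was obtained in \cite{k,ck}.

These weights are bounded. Cassano, Franceschi, Krej\v{c}i\v{r}\'{\i}k and Prandi
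\cite{cfkp} noticed that $\rho$ may grow like $(r\log r)^{-2}$ at the origin when
$B$ is smooth, has compact support and carries a non-integer normalized flux.
Kova\v{r}\'{\i}k and Rossaro \cite[Thm.~1.1]{kr} then proved \eqref{generic} with
the weight
\begin{equation}\label{rho0}
\rho_0(x)=\frac{1}{r^2\,(1+\log^2r)}
\end{equation}
for every non-zero {\it regular} field, meaning that $B\in L^p_\loc(\R^2)$ for some
$p>1$. They also showed that the power of the logarithm cannot be lowered. For a
class of {\it singular} fields, which are locally integrable but fail to be regular
at the origin, they added to $\rho_0$ near the origin the square of
\begin{equation}\label{Phi}
\Phi(r)=\frac{\beta(r)}{r},\qquad\text{where}\quad
\beta(r)=\frac1{2\pi}\int_{|x|<r}B\,dx,
\end{equation}
see \cite[Thm.~1.7]{kr}.

The proofs in \cite{k,ck,kr} have two stages: a local $L^2$ inequality is
established or quoted, and its weight is then extended to the plane. For regular
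fields, \cite{kr} constructs a suitable gauge by elliptic regularity and the Sobolev
imbedding, and quotes Weidl's theorem for the local inequality. The extension uses
the trace theorem near the origin and a cut-off argument near infinity. For singular
fields the local inequality comes from the eigenfunction expansion of \cite{lw}.

Here we show that all these tools can be dispensed with. Some rectangle around the
origin carries a flux outside $2\pi\Z$, and this controls $u$ {\it pointwise} on its
boundary. The boundary meets every ray from the origin, and one value of $u$ on a
ray is all that the one-dimensional Hardy inequality needs. The origin and infinity
are thus treated in a single step.

\subsubsection*{\bf Notation}
We write $\ball_R=\{x\in\R^2:|x|<R\}$ and $\Sph=\partial\ball_1$, and $d\ell$ stands
for arc length. A {\it potential} of a real field $B\in L^1_\loc(\R^2)$ is any
$A\in L^1_\loc(\R^2;\R^2)$ with $\partial_1A_2-\partial_2A_1=B$ in the sense of
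distributions. We fix a Borel representative of $A$ and abbreviate
$$
Du=(i\nabla+A)u .
$$
For $u\in C_0^\infty(\R^2)$ we allow $Q_A[u]=\infty$. The form is finite on all of
$C_0^\infty(\R^2)$ exactly when $A\in L^2_\loc$, and then $d_0(Q_A)$ denotes the
closure of $C_0^\infty(\R^2)$ in the graph norm $(Q_A[u]+\|u\|_2^2)^{1/2}$.

\subsection{\bf Main results}
The first theorem contains \cite[Thm.~1.1]{kr} and includes the endpoint $p=1$.

\begin{theorem}[\bf The logarithmic weight]\label{thm-log}
Let $0\neq B\in L^1_\loc(\R^2)$. There is a constant $C_B>0$ such that, for every
potential $A$ of $B$,
\begin{equation}\label{hardy-log}
Q_A[u]\ \geq\ C_B\int_{\R^2}\rho_0\,|u|^2\,dx .
\end{equation}
This holds for all $u\in C_0^\infty(\R^2)$ and for their limits in the graph norm,
in particular for all $u\in d_0(Q_A)$.
\end{theorem}

An admissible value of $C_B$ is given in \eqref{constant}. To state the second
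theorem, note that $\beta(r)\to0$ as $r\to0$ whenever $B\in L^1_\loc(\R^2)$.

\begin{theorem}[\bf The contribution of the flux]\label{thm-flux}
Let $B$, $A$ and $C_B$ be as in Theorem \ref{thm-log}, and choose $\eta>0$ such that
$|\beta(r)|\leq\frac12$ for $r\leq\eta$. Then for all $u\in C_0^\infty(\R^2)$,
\begin{equation}\label{hardy-flux}
Q_A[u]\ \geq\ \Big(\frac1{C_B}+\frac{\pi^2}{4}\Big)^{-1}
\int_{\R^2}\big(\rho_0+\Phi^2\,\mathbf 1_{\{r\leq\eta\}}\big)\,|u|^2\,dx .
\end{equation}
\end{theorem}

\begin{remark}[\bf Singular fields]
The fields of \cite[Assumption~1.5]{kr} are locally integrable, and they are
non-zero because they are not regular. Hence Theorem \ref{thm-flux} contains
\cite[Thm.~1.7]{kr}. The Poincar\'e gauge $A(x)=(-x_2,x_1)\int_0^1B(tx)\,t\,dt$ used
there is a potential in our sense. Indeed,
$\|A\|_{L^1(\ball_R)}\leq R\,\|B\|_{L^1(\ball_R)}$, so the identity
$\nabla\times A=B$ passes from smooth to locally integrable fields.
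\end{remark}

\begin{remark}[\bf Related arguments]
Bounding $Q_A$ from below on a family of closed curves is the method of Laptev and
Weidl \cite{lw}, who use concentric circles. Ekholm and Kova\v{r}\'{\i}k \cite{ek}
treat non-zero $C^1$ fields in a strip by placing the centre where the field does
not vanish, and then spread the resulting weight with three cut-off functions.
Non-circular curves are used by Colbois and Savo \cite{cs} for potentials with zero
field. The computation in Lemma \ref{lem-loop} below is the usual parallel transport
estimate; for the Aharonov--Bohm potential on a circle it appears in Suragan
\cite[Sec.~2]{s}. Lemma \ref{lem-ray} is the classical one-dimensional Hardy
inequality with its boundary term kept. That a loop with flux yields a Hardy
inequality on an attached half-line was shown for a metric graph by Ekholm, Frank
and Kova\v{r}\'{\i}k \cite[Sec.~4]{efk}. Our contribution is the observation that
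rectangles around the origin supply such loops for every non-zero field and for all
rays at once. Circles around the origin do not, see Example~1.
\end{remark}

\subsubsection*{\bf Outline of the paper}
Section \ref{sec-regular} contains the two one-dimensional estimates and the proof
of Theorem \ref{thm-log}. In Section \ref{sec-singular} we deduce Theorem
\ref{thm-flux} and give two examples.

\section{\bf Regular and locally integrable magnetic fields}\label{sec-regular}

Let $A$ be a potential of $B\in L^1_\loc(\R^2)$ and let $u\in C_0^\infty(\R^2)$. Let
$\Omega$ be either a rectangle $(-a,b)\times(-c,d)$ with $a,b,c,d>0$, or the unit
disc. Denote by $P$ its perimeter and by $\delta$ the distance from the origin to
$\partial\Omega$. For $s>0$ put
$$
\Gamma_s=\partial(s\Omega),\qquad F(s)=\int_{s\Omega}B\,dx,\qquad
M(s)=\max_{\Gamma_s}|u|^2 .
$$
We orient $\Gamma_s$ counterclockwise. For every Borel function $f\geq0$,
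\begin{equation}\label{fubini}
\int_0^\infty\!\!\int_{\Gamma_s}f\,d\ell\,ds\ \leq\ \frac1\delta\int_{\R^2}f\,dx .
\end{equation}
For the disc this is integration in polar coordinates. For a rectangle it is
Fubini's theorem: as $s$ grows, the four sides sweep out non-overlapping cones with
normal speeds $a,b,c,d\geq\delta$.

\begin{lemma}[\bf Loops]\label{lem-loop}
For almost every $s>0$,
\begin{equation}\label{loop}
|1-e^{iF(s)}|^2\,M(s)\ \leq\ sP\int_{\Gamma_s}|Du|^2\,d\ell .
\end{equation}
\end{lemma}

\begin{proof}
Mollifications $A_n,B_n$ of $A,B$ satisfy Stokes' formula
$\oint_{\Gamma_s}A_n\cdot dx=\int_{s\Omega}B_n\,dx$ and converge to $A,B$ in
$L^1_\loc(\R^2)$. The right side tends to $F(s)$ for every $s$. By \eqref{fubini},
the left side tends to $\oint_{\Gamma_s}A\cdot dx$ in $L^1_\loc(ds)$. So for almost
every $s$ the potential is integrable on $\Gamma_s$ and
$\oint_{\Gamma_s}A\cdot dx=F(s)$.

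Fix such an $s$ and a point $x\in\Gamma_s$. Let $\gamma:[0,sP]\to\Gamma_s$ be the
parametrization by arc length which starts and ends at $x$. The function
$$
v(t)=u(\gamma(t))\,\exp\Big(-i\int_0^tA(\gamma(\sigma))\cdot\gamma'(\sigma)\,d\sigma\Big)
$$
is absolutely continuous, and $|v'|=|\gamma'\cdot Du(\gamma)|\leq|Du(\gamma)|$
almost everywhere. Therefore
$$
|e^{-iF(s)}-1|\,|u(x)|=|v(sP)-v(0)|\leq\int_{\Gamma_s}|Du|\,d\ell ,
$$
and the Cauchy--Schwarz inequality gives \eqref{loop}.
\end{proof}

\begin{lemma}[\bf Rays]\label{lem-ray}
For every $\omega\in\Sph$ and $\tau\in\R$,
\begin{equation}\label{ray}
\int_0^\infty\rho_0\,|u(r\omega)|^2\,r\,dr\ \leq\ 4(2+|\tau|)^2
\Big(|u(e^\tau\omega)|^2+\int_0^\infty|Du(r\omega)|^2\,r\,dr\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $t\in\R$ put
$$
f(t)=|u(e^t\omega)|,\qquad g(t)=e^t\,|Du(e^t\omega)|,\qquad
w(t)=\frac1{1+|t-\tau|}\,.
$$
Since $A$ is real, $\nabla|u|^2=2\operatorname{Im}(\bar u\,Du)$. Thus the smooth
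bounded function $f^2$ satisfies $|(f^2)'|\leq2fg$. We have $w^2=w'$ for $t<\tau$
and $w^2=-w'$ for $t>\tau$. Integrating by parts on these two half-lines we find
$$
I:=\int_\R w^2f^2\,dt\ \leq\ 2f(\tau)^2+2\int_\R wfg\,dt\
\leq\ 2f(\tau)^2+\frac I2+2\int_\R g^2\,dt .
$$
As $I$ is finite, $I\leq4\big(f(\tau)^2+\int_\R g^2\,dt\big)$. Moreover
$1+|t-\tau|\leq(2+|\tau|)\sqrt{1+t^2}$, so
$$
\int_\R\frac{f^2}{1+t^2}\,dt\ \leq\ 4(2+|\tau|)^2\Big(f(\tau)^2+\int_\R g^2\,dt\Big).
$$
This is \eqref{ray} in the variable $t=\log r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-log}]
There is a rectangle $\Omega=(-a,b)\times(-c,d)$ with $a,b,c,d>0$ and
$\int_\Omega B\,dx\neq0$. Otherwise this integral would vanish, by continuity, for
all $a,b,c,d\geq0$. Then $G(x)=\int_0^{x_1}\!\int_0^{x_2}B$ would vanish
identically, and so would the distribution $B=\partial_1\partial_2G$.

For this rectangle $F$ is continuous and $F(0+)=0\neq F(1)$. Hence $F$ takes a value
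outside $2\pi\Z$ on $(0,1)$, and there is $\eps\in(0,1)$ with
$$
\kappa:=\int_\eps^1|1-e^{iF(s)}|^2\,ds\ >\ 0 .
$$
Choose $T$ such that $|\log r|\leq T$ on $\Gamma_s$ for all $s\in[\eps,1]$. These
choices depend only on $B$.

Let $u\in C_0^\infty(\R^2)$. Integrating \eqref{loop} over $[\eps,1]$ and using
\eqref{fubini} we get
\begin{equation}\label{step1}
\inf_{\eps\leq s\leq1}M(s)\ \leq\ \frac{P}{\delta\kappa}\,Q_A[u].
\end{equation}
If $s\in[\eps,1]$, the ray in any direction $\omega$ meets $\Gamma_s$ at a point
$e^\tau\omega$, where $|\tau|\leq T$ and $|u(e^\tau\omega)|^2\leq M(s)$. We insert
these two bounds in \eqref{ray} and integrate over $\omega\in\Sph$:
\begin{equation}\label{step2}
\int_{\R^2}\rho_0\,|u|^2\,dx\ \leq\ 4(2+T)^2\,\big(2\pi M(s)+Q_A[u]\big).
\end{equation}
Together, \eqref{step1} and \eqref{step2} give \eqref{hardy-log} with
\begin{equation}\label{constant}
\frac1{C_B}=4(2+T)^2\Big(1+\frac{2\pi P}{\delta\kappa}\Big).
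\end{equation}
Finally, let $u_n\in C_0^\infty(\R^2)$ converge to $u$ in the graph norm. Then
$Q_A[u_n]\to Q_A[u]$, and a subsequence of $u_n$ converges to $u$ almost everywhere.
By Fatou's lemma, \eqref{hardy-log} holds for $u$.
\end{proof}

\section{\bf Singular magnetic fields}\label{sec-singular}

\subsection{Proof of Theorem \ref{thm-flux}}
We apply Lemma \ref{lem-loop} to the unit disc, for which $P=2\pi$ and
$F=2\pi\beta$. If $r\leq\eta$, then
$|1-e^{iF(r)}|=2|\sin\pi\beta(r)|\geq4|\beta(r)|$. So for almost every $r\leq\eta$,
$$
\Phi(r)^2\int_{\Gamma_r}|u|^2\,d\ell\ \leq\ \frac{2\pi}{r}\,\beta(r)^2M(r)\
\leq\ \frac{\pi^2}{4}\int_{\Gamma_r}|Du|^2\,d\ell .
$$
Integration in $r$ yields
$\int_{\ball_\eta}\Phi^2|u|^2\,dx\leq\frac{\pi^2}{4}\,Q_A[u]$. Adding the bound
$\int_{\R^2}\rho_0|u|^2\,dx\leq C_B^{-1}Q_A[u]$ of Theorem \ref{thm-log} we obtain
\eqref{hardy-flux}. \qed

\subsection{Examples}
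The first example explains why we use rectangles. The second illustrates the case
$p=1$.

\subsubsection*{Example 1}
Let $B=\lambda\cos4\theta$ in polar coordinates, with $0<|\lambda|\leq1$. Consider a
disc of radius $R$ which contains the origin and whose centre has polar coordinates
$(r_0,\theta_0)$. Its boundary $r=h(\theta)$ satisfies
$$
h(\theta)^2+h(\theta+\pi)^2=2R^2+2r_0^2\cos2(\theta-\theta_0).
$$
Hence the flux $\frac\lambda2\int_0^{2\pi}h^2\cos4\theta\,d\theta$ through every
such disc is zero. For the square $\Omega=(-1,1)^2$, however,
$$
F(s)=4\lambda s^2\int_0^{\pi/4}\frac{\cos4\theta}{\cos^2\theta}\,d\theta
=4(3-\pi)\,\lambda s^2 .
$$
With $\eps=\frac12$, $T=1$, $P=8$ and $\delta=1$, formula \eqref{constant} gives
$C_B\geq c\,\lambda^2$ for an absolute constant $c>0$.

\subsubsection*{Example 2}
Let $B_0=(r\log r)^{-2}\,\mathbf 1_{\{r\leq1/e\}}$, which is one of the singular
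fields considered in \cite{kr}. Given a dense sequence $(y_k)$ in $\R^2$, put
$B=\sum_{k\geq1}2^{-k}B_0(\cdot-y_k)$. This field is integrable, but there is no
non-empty open set on which it belongs to $L^p$ with $p>1$. It is therefore neither
regular nor singular in the sense of \cite{kr}, while Theorems \ref{thm-log} and
\ref{thm-flux} both apply to it.

\end{document}
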